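\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}\newcommand{\D}{\mathcal D}\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}\newcommand{\DO}{\mathrm{DO}}
\newcommand{\e}{\mathbf e}\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lcm}{lcm}\DeclareMathOperator{\ev}{ev}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Complete integrability of higher pentagram maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

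\begin{document}
\maketitle

\begin{abstract}
Izosimov realized higher pentagram maps as refactorizations of difference operators, and deduced that they have a Lax form and an invariant Poisson structure with commuting first integrals. He left open whether these maps are Liouville and algebraically integrable. We prove that they are, in every dimension and for every number of vertices. We find the rank of the Poisson structure, identify the level sets with unions of open subsets of Jacobians, compute the translation, and show that there are no further independent rational first integrals. The proof works for doubly periodic operators with matrix coefficients, and so covers long-diagonal maps and pentagram maps on Grassmannians. For these we also prove algebraic integrability on closed polygons with sufficiently many vertices.
\end{abstract}

\tableofcontents

\section{Introduction and outline of main results}

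Schwartz's pentagram map \cite{Sch} replaces a planar polygon by the polygon cut out by its shortest diagonals. It is integrable in two precise senses. It is \emph{Liouville integrable} \cite{OST1,OST2}: the level sets of its first integrals are Lagrangian in the symplectic leaves of an invariant Poisson structure. It is also \emph{algebraically integrable} \cite{Sol,Wei}: the components of these level sets are open subsets of Jacobians, on which a power of the map is a translation.

Much less is known in higher dimensions. Liouville integrability was proved for corrugated polygons in \cite{GSTV}. Khesin and Soloviev \cite{KS1,KS2} gave Lax forms for the short-diagonal and dented maps, and proved algebraic integrability in dimension three. Izosimov \cite{Iz} placed all these maps in one family, indexed by pairs of arithmetic progressions $J_\pm$ with the same difference. His main theorem gives each of them a Lax form and an invariant Poisson structure for which the spectral invariants commute. It does not say whether there are enough invariants, or what the motion on their level sets is; this is Problem~5 in \cite[Section 5]{Iz}. Later work extended the Lax form and the Poisson structure to long-diagonal maps \cite{IK} and to doubly periodic operators \cite{Wang}. On Grassmannians, Lax forms and a non-commutative Poisson structure are known \cite{FMB,Ov,HI}, and quasi-periodicity is stated as an expectation in \cite{HI}. As far as we know, neither kind of integrability has been proved for the short-diagonal or dented maps in general dimension.

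In this paper we solve Problem~5 of \cite{Iz}, together with its matrix and doubly periodic versions. We work over $\C$; see Remark~\ref{real} for the real case. Let
\[
J_+=\{0,k,\dots,pk\},\qquad J_-=\{c,c+k,\dots,c+qk\},\qquad d:=p+q,
\]
where $k,p,q\ge1$ and $c\in\Z$. (Translating both progressions changes the map by a shift of indices, and for a one-term progression the map is itself such a shift.) The phase space of \cite{Iz} consists of pairs $\D_\pm=\sum_{j\in J_\pm}a^\pm_jT^j$ of $n$-periodic difference operators, where $T$ is the shift. Pairs are taken modulo $\D_\pm\mapsto\alpha\D_\pm\beta^{-1}$, where $\alpha,\beta$ are non-vanishing quasi-periodic sequences with equal monodromy. The map $\Psi\colon\D_\pm\mapsto\tilde\D_\pm$ is defined by
\begin{equation}\label{main}
\tilde\D_+\D_-=\tilde\D_-\D_+ .
\end{equation}

\begin{theorem}\label{thm0}
Let $n\ge1$ and $\gcd(n,k,c)=1$. Put
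\begin{equation}\label{mi}
m_1=m_2=\gcd(n,k),\qquad m_3=\gcd(n,c),\qquad m_4=\gcd(n,c+(q-p)k),
\end{equation}
$b=dm_1+m_3+m_4$, and $g=\frac12(nd-b)+1$. The phase space has dimension $nd=2g+b-2$, and the following holds on a Zariski open dense subset of it.
\begin{enumerate}
\item The Poisson structure of \cite{Iz} has rank $2g$. The spectral invariants give $g+b-2$ independent commuting first integrals, of which $b-2$ are Casimirs.
\item Each joint level set is a finite disjoint union of Zariski open subsets of the Jacobian of a curve of genus $g$. Each of these subsets is Lagrangian in a symplectic leaf.
\item For $\kappa=\lcm(m_1,m_4/\gcd(m_4,p))$, the map $\Psi^\kappa$ is a translation on each of them.
\item On a very general level set this translation generates a Zariski dense subgroup of the Jacobian. Hence every rational first integral is algebraically dependent on the spectral invariants.
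\end{enumerate}
\end{theorem}

If $\gcd(n,k,c)>1$, the system splits into copies of a system covered by the theorem (Remark~\ref{split}). Table~\ref{tab} lists examples. In dimensions two and three the values agree with those found in \cite{Sol,Wei,KS1,KS2}.

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Map & Parameters & Dimension $g$ of the tori\\\hline
Classical & $k=2,\ c=p=q=1$ & $n-\gcd(n,2)$\\
Corrugated in $\mathbb P^k$ & $c=p=q=1$ & $n-\gcd(n,k)$\\
Short-diagonal in $\mathbb P^d$ & $k=2,\ c=1,\ p-q\in\{0,1\}$ & $d\lfloor (n-1)/2\rfloor$\\
Inverse dented in $\mathbb P^d$ & $k=1,\ c=p+1$ & $\frac12\big(d(n-1)-\gcd(n,p+1)-\gcd(n,q+1)\big)+1$
\end{tabular}
\caption{Examples for Theorem \ref{thm0}.}\label{tab}
\end{table}

The idea of the proof is to regard $\D_+$ and $\D_-$ as the two rows of a partial difference operator supported in a trapezoid. Given a curve and a divisor, we realize the vertices of a polygon as Riemann--Roch spaces. Because $J_\pm$ are progressions, the two diagonals in the definition of the map are Riemann--Roch spaces as well. So is their intersection, and its divisor differs from the original one by points at infinity. This is the translation. The construction is injective, and by Pick's formula it has exactly as many parameters as there are operators. It therefore produces a generic operator, and we never have to prove directly that the spectral curve of a generic operator is smooth.

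Several ingredients come from earlier work. Constructing difference operators from Riemann--Roch spaces goes back to van Moerbeke and Mumford \cite{vMM} and Krichever \cite{Kr}; see also \cite{OP}. Our bookkeeping of the points at infinity is a version of Fock's discrete Abel map \cite{Fock} for the dimer integrable systems of Goncharov and Kenyon \cite{GK}, see also \cite{GR}. For scalar coefficients and $p=q=1$ our operators are Kasteleyn operators of the square lattice, and items 1--3 are in substance contained in those papers and \cite{GSTV}. For longer progressions, or matrix coefficients, the operators are not presented as Kasteleyn operators of graphs on a torus. Testing a Lax flow against holomorphic differentials is a classical device, see \cite{Gr}.

Section~\ref{s2} introduces the operators, their Poisson structure and their spectral curves. Section~\ref{s3} constructs operators from curves. Section~\ref{s4} contains the main result, Theorem~\ref{thm1}, and derives from it Theorem~\ref{thm0} and the results on twisted and closed polygons (Theorem~\ref{thm2}). Section~\ref{s5} lists what remains open.

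\section{Refactorization of partial difference operators}\label{s2}

\subsection{Operators supported in a trapezoid}

Fix $p,q,N\ge1$ and a sublattice $\Lambda\subset\Z^2$ of index $n$. ``Periodic'' means $\Lambda$-periodic. For $s\in\Z^2$ let $(T^s\xi)_u=\xi_{u+s}$. A \emph{periodic operator} is a finite sum $X=\sum a_sT^s$, where the $a_s$ are periodic functions on $\Z^2$ with values in $N\times N$ matrices. Its $j$th \emph{row} $X_j$ is the sum of the terms with $s_2=j$, and $a_0$ is its \emph{free term}. The operators $T^\lambda$, $\lambda\in\Lambda$, are central.

Let $\Delta$ be the trapezoid with vertices $(0,0),(p,0),(q,1),(0,1)$. Let $\DO$ be the space of periodic operators supported in $\Delta$; it has dimension $nN^2(d+2)$. For $\D\in\DO$ we write $\D_+$ and $\D_-$ for the rows $0$ and $1$. The group $G$ of pairs $(\alpha,\beta)$ of periodic $\mathrm{GL}_N$-valued functions acts by $\D\mapsto\alpha\D\beta^{-1}$. The subgroup $\C^*$ of equal scalar constants acts trivially. We study the dynamics \eqref{main} on $\M:=\DO/G$. Proposition~\ref{dyn} will show that it is a well-defined birational map $\Psi$.

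\begin{example}\label{ex}
Let $N=1$, $\gcd(n,k,c)=1$, $\pi(u):=ku_1+cu_2$, and $\Lambda:=\pi^{-1}(n\Z)$. Then $\Z^2/\Lambda=\Z/n\Z$. The substitution $T^s\mapsto T^{\pi(s)}$ is multiplicative, and injective on each row. It identifies $\DO$ with the space of pairs of $n$-periodic operators supported in $J_\pm$, and respects \eqref{main}. The phase space of \cite{Iz} is the quotient of $\M$ by one more action, $a_s\mapsto t^{\pi(s)}a_s$ with $t\in\C^*$. This is conjugation by a geometric sequence.
\end{example}

\subsection{The Poisson structure}

Put $\Tr X:=\sum_{u\in\Z^2/\Lambda}\tr a_{0,u}$ and $\langle X,Y\rangle:=\Tr XY$. Let $r$ multiply $a_sT^s$ by the sign of $s_1$. We also allow series with finitely many rows in which $s_1$ is bounded below. For a function $f$ on $\DO$, choose gradients $\nabla_+f$ in row $0$ and $\nabla_-f$ in row $-1$ with $\mathrm df=\sum_\pm\langle\nabla_\pm f,\mathrm d\D_\pm\rangle$. Define
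\begin{equation}\label{br}
\{f_1,f_2\}=\frac12\sum_\pm\pm\Big(\langle r(\nabla_\pm f_1\,\D_\pm),\nabla_\pm f_2\,\D_\pm\rangle-\langle r(\D_\pm\nabla_\pm f_1),\D_\pm\nabla_\pm f_2\rangle\Big).
\end{equation}
In Example~\ref{ex} this is the bracket of \cite[Section 4.1]{Iz}. The Hamiltonian field of $f$ is
\begin{equation}\label{ham}
2\dot\D_\pm=\pm\big(\D_\pm\, r(\nabla_\pm f\,\D_\pm)-r(\D_\pm\nabla_\pm f)\,\D_\pm\big).
\end{equation}
The right-hand side does not change if $r$ is replaced by $r+\mathrm{Id}$ or by $r-\mathrm{Id}$. As in \cite[Section 3.5]{Iz}, it follows that the field is tangent to $\DO$, so \eqref{br} does not depend on the choice of gradients.

\begin{proposition}
Formula \eqref{br} defines a Poisson bracket on $G$-invariant functions.
\end{proposition}
\begin{proof}
Conjugation by a periodic function commutes with $r$, so the bracket of two invariant functions is invariant. For the Jacobi identity, let $r_0X$ be the strictly upper triangular part of the free term of $X$ minus its strictly lower triangular part. On the algebra of series supported in row $0$, the operator $r+r_0$ is the $r$-matrix of a triangular decomposition. It therefore satisfies the modified Yang--Baxter equation and defines a quadratic Poisson bracket \cite[Section 3.4]{Iz}. Apply this bracket to $\D_+$, and its negative to $\D_-T^{(0,-1)}$. The result is \eqref{br} with $r+r_0$ in place of $r$, and it restricts to $\DO$ by the argument above. If $f$ is invariant, then $\sum_\pm\nabla_\pm f\,\D_\pm$ and $\sum_\pm\D_\pm\nabla_\pm f$ have zero free term. So for invariant $f_1,f_2$ the contributions of $r_0$ to the two summands of \eqref{br} cancel.
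\end{proof}

\subsection{The spectral curve}

The \emph{symbol} of $X=\sum a_sT^s$ is $X(x,y):=\sum x^{s_1}y^{s_2}a_sT^s$, acting on the $nN$-dimensional space of periodic $\C^N$-valued functions. Taking symbols is an injective homomorphism, and $\Tr X$ is the constant term of $\tr X(x,y)$. Multiplying $(x,y)$ by a character of $\Z^2/\Lambda$ conjugates the symbol. Hence, writing $\chi^\lambda=x^{\lambda_1}y^{\lambda_2}$, we have
\[
\det\D(x,y)=\sum_{\lambda\in\Lambda\cap nN\Delta}P_\lambda\chi^\lambda .
\]
This is a function on the torus $\TT:=\mathrm{Hom}(\Lambda,\C^*)$. Its coefficient at the vertex $nNs$ is $\pm\prod_u\det a_{s,u}$. The ratios $H_\lambda:=P_\lambda/P_0$, $\lambda\neq0$, are $G$-invariant. We call them the \emph{spectral invariants}.

Number the sides of $\Delta$ in the order bottom, top, left, right. Their inward normals and lattice lengths are
\[
\nu(u)=(\nu_1,\dots,\nu_4)(u)=\big(u_2,\,-u_2,\,u_1,\,-u_1+(q-p)u_2\big),\qquad(\ell_1,\dots,\ell_4)=(p,q,1,1).
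\]
Note that $\sum\ell_i\nu_i=0$. Define $m_i>0$ by $\nu_i(\Lambda)=m_i\Z$; in Example~\ref{ex} these are the numbers \eqref{mi}. The shortest vector of $\Lambda$ along side $i$ is $n/m_i$ times the primitive one, so side $i$ of $nN\Delta$ has $\Lambda$-length $N\ell_im_i$. Let $b$ and $g$ be the numbers of boundary and interior points of $\Lambda$ in $nN\Delta$. By Pick's formula,
\begin{equation}\label{pick}
b=N\sum\ell_im_i,\qquad 2g+b-2=nN^2d .
\end{equation}

\begin{definition}
A polynomial $P\in\C[\Lambda]$ with Newton polygon $nN\Delta$ and $P_0=1$ is \emph{admissible} if it is irreducible and its restriction to each side has simple non-zero roots. It is \emph{non-degenerate} if, in addition, the curve $\{P=0\}\subset\TT$ is smooth. We write $C$ for the smooth projective model of this curve.
\end{definition}

We use the following standard facts \cite{Kh}. Non-degenerate polynomials form a dense open subset $\B$ of an affine space of dimension $g+b-1$. For admissible $P$, the closure of the curve in the toric surface of $nN\Delta$ has arithmetic genus $g$ and is transversal to the boundary. The points at infinity corresponding to side $i$ form a reduced divisor $E_i$ of degree $N\ell_im_i$. The $E_i$ are disjoint, and
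\begin{equation}\label{divchi}
\dv\chi^\lambda=\sum_i\frac{\nu_i(\lambda)}{m_i}E_i .
\end{equation}

A \emph{Bloch function} is a map $\psi\colon\Z^2\to\C(C)^N$ with $\psi_{u+\lambda}=\chi^\lambda\psi_u$ for $\lambda\in\Lambda$. On the unramified cover $\{P(x,y)=0\}\subset(\C^*)^2$ of the curve, the function $x^{-u_1}y^{-u_2}\psi_u$ is periodic, and operators act on it through their symbols. If $\det\D(x,y)$ is a non-zero multiple of $P$, then $\D(x,y)$ has corank one at smooth points of the curve. So in that case \emph{any two Bloch solutions of $\D\psi=0$ are proportional over $\C(C)$}.

\section{Difference operators from algebraic curves}\label{s3}

\subsection{Spectral data}

Let $P$ be admissible, and let $\gamma$ be the genus of $C$. A \emph{marking} is a decomposition of each $E_i$ as $\sum_{t\in\Z/m_i\Z}E_{i,t}$, with effective summands of degree $N\ell_i$. The number of markings is
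\[
\mu:=\prod_{i=1}^4\frac{(N\ell_im_i)!}{((N\ell_i)!)^{m_i}} .
\]
Given a marking, define divisors $F_i(t)$, $t\in\Z$, by $F_i(0)=0$ and $F_i(t+1)-F_i(t)=E_{i,t}$. For $\bt\in\Z^4$ put $F(\bt):=\sum F_i(t_i)$ and $|\bt|:=\sum\ell_it_i$. Given also a divisor $\Gamma$ of degree $\gamma+N-1$, let
\[
W(\bt):=\{f\in\C(C)\mid \dv f+\Gamma-F(\bt)\ge0\}.
\]
These spaces decrease as $\bt$ increases. With the maximum taken coordinatewise, and using \eqref{divchi}, we have
\begin{equation}\label{W}
\begin{gathered}
W(\bt)\cap W(\bt')=W(\max(\bt,\bt')),\qquad W(\bt+\nu(\lambda))=\chi^\lambda W(\bt),\\
\deg(\Gamma-F(\bt))=\gamma-1+N(1-|\bt|).
\end{gathered}
\end{equation}
Let $\e_1,\dots,\e_4$ be the standard basis of $\Z^4$, and put
\[
\sigma:=\nu(1,0)=\e_3-\e_4,\qquad\tau:=\e_1-p\,\e_4 .
\]
Then $|\nu(u)|=|\tau|=0$.

\begin{definition}
\emph{Spectral data} consist of $P$, a marking, and the linear equivalence class of $\Gamma$. They are \emph{regular} if $W(\nu(u)+\e_3)=W(\nu(u)+\tau+\e_3)=0$ for all $u\in\Z^2$.
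\end{definition}

By \eqref{W}, regularity says that $2n$ divisor classes of degree $\gamma-1$ have no sections. So for every $P$ and every marking, the regular classes $\Gamma$ form the complement of at most $2n$ translates of the theta divisor. A divisor of degree $\gamma-1$ without sections is non-special, and so is every larger divisor. Hence for regular data the spaces
\[
W_u:=W(\nu(u)),\qquad \tilde W_u:=W(\nu(u)+\tau)
\]
have dimension $N$.

\begin{lemma}\label{row}
For regular data and any $l\ge0$, we have $W(\nu(u)-l\e_4)=\bigoplus_{j=0}^lW_{u+(j,0)}$.
\end{lemma}
\begin{proof}
The left-hand side has dimension $N(l+1)$ by Riemann--Roch. It contains each summand, since $j\sigma\ge-l\e_4$. The sum is direct by induction on $l$, because
\[
W(\nu(u)-(l-1)\e_4)\cap W(\nu(u)+l\sigma)=W(\nu(u)+(l-1)\sigma+\e_3)=0.\qedhere
\]
\end{proof}

\subsection{The operator associated with spectral data}

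Fix regular data. By Lemma~\ref{row},
\[
W_u^+:=\bigoplus_{j=0}^pW_{u+(j,0)}=W\big(\nu(u)+(0,0,0,-p)\big),\qquad
W_u^-:=\bigoplus_{j=0}^qW_{u+(j,1)}=W\big(\nu(u)+(1,-1,0,-p)\big).
\]
Therefore
\begin{equation}\label{key}
W_u^+\cap W_u^-=\tilde W_u .
\end{equation}
A \emph{framing} is a pair of Bloch functions $\psi,\tilde\psi$ such that the entries of $\psi_u$ and $\tilde\psi_u$ are bases of $W_u$ and $\tilde W_u$. We identify $(\Gamma,\psi,\tilde\psi)$ with $(\Gamma-\dv f,f\psi,f\tilde\psi)$ for $f\in\C(C)^*$. By \eqref{key}, there is a unique $\D\in\DO$ with
\begin{equation}\label{defD}
\tilde\psi=\D_+\psi=-\D_-\psi .
\end{equation}
Replacing the framing by $\beta\psi,\alpha\tilde\psi$ replaces $\D$ by $\alpha\D\beta^{-1}$.

\begin{proposition}\label{inj}
The operator $\D$ has the following properties.
\begin{enumerate}
\item Its coefficients at the vertices of $\Delta$ are invertible, and $\det\D(x,y)$ is a non-zero multiple of $P$.
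\item Any $\D'\in\DO$ with $\D'\psi=0$ equals $\alpha\D$ for a periodic matrix function $\alpha$.
\item It determines the framed spectral data.
\end{enumerate}
\end{proposition}
\begin{proof}
1. If a vertex coefficient is singular at $u$, then a non-zero element of $\tilde W_u$ lies in the sum obtained from $W_u^+$ or $W_u^-$ by omitting the first or the last summand. By Lemma~\ref{row}, omitting the first summand adds $\e_3$ to the argument of $W$, and omitting the last adds $\e_4$. So the element lies in $W(\nu(u)+\tau+\e_3)$ or in $W(\nu(u)+\tau+\e_4)$. Both spaces vanish by regularity, as $\e_4=\e_3-\sigma$. Thus the vertex coefficients are invertible, and $\det\D(x,y)$ has Newton polygon $nN\Delta$. Since $\D\psi=0$, it is divisible by the irreducible polynomial $P$, which has the same Newton polygon.

2. The entries of $(\D'_+\psi)_u=-(\D'_-\psi)_u$ lie in $\tilde W_u$ by \eqref{key}. So $\D'_\pm\psi=\pm\alpha\tilde\psi=\alpha\D_\pm\psi$ for some periodic $\alpha$, and $\D'_\pm=\alpha\D_\pm$ by Lemma~\ref{row}.

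3. The operator determines $P$, and it determines $\psi$ up to a factor in $\C(C)^*$. Fix that factor. Then $\tilde\psi=\D_+\psi$ is known, and by Lemma~\ref{row} so are the spaces $W(\nu(u)-l\e_4)$. For large $l$ these complete linear systems have no base points, so they determine the divisors $\Gamma-F(\nu(u)-l\e_4)$. Comparing consecutive values of $l$ gives all the $E_{4,t}$, and hence $\Gamma-F(\nu(u))$ for all $u$. Taking $u=0$ gives $\Gamma$, and then we know every $F_i(\nu_i(u))$. As each $\nu_i\colon\Z^2\to\Z$ is onto, this gives the marking.
\end{proof}

Let $\mathcal S$ be the space of regular spectral data with $P\in\B$. Markings form an unramified covering of $\B$ of degree $\mu$, and $\mathcal S$ is open in the relative Picard variety over that covering. So $\mathcal S$ is smooth of pure dimension $2g+b-1=nN^2d+1$, by \eqref{pick}.

\begin{proposition}\label{open}
The operators obtained from $\mathcal S$ form a $G$-invariant Zariski open dense subset of $\DO$. The group $G/\C^*$ acts freely on it, and the quotient $\M^\circ\subset\M$ is isomorphic to $\mathcal S$.
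\end{proposition}
\begin{proof}
Framed data form a principal $G/\C^*$-bundle $\mathcal F\to\mathcal S$, so
\[
\dim\mathcal F=(nN^2d+1)+(2nN^2-1)=\dim\DO .
\]
The equivariant map $\mathcal F\to\DO$ given by \eqref{defD} is a morphism. Indeed, \'etale locally on $\mathcal S$ there is a universal line bundle, and $W_u,\tilde W_u,W_u^\pm$ form vector bundles because the corresponding divisors are non-special. The morphism is injective by Proposition~\ref{inj}. By Zariski's main theorem, an injective morphism between smooth complex varieties of the same pure dimension is an open embedding.
\end{proof}

\subsection{The map in terms of spectral data}

The \emph{$\tau$-shift} of spectral data keeps $P$ and makes the replacements
\begin{equation}\label{shift}
\Gamma\mapsto\Gamma-F(\tau)=\Gamma-E_{1,0}+E_{4,-1}+\dots+E_{4,-p},\qquad E_{i,t}\mapsto E_{i,t+\tau_i}.
\end{equation}
Its effect is to replace $W(\bt)$ by $W(\bt+\tau)$.

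\begin{proposition}\label{dyn}
Suppose that given spectral data and their $\tau$-shift are both regular, and let $\D$ be an operator of the former. Then the solutions of \eqref{main} in $\DO$ are the operators $\alpha\tilde\D$, where $\tilde\D$ is a certain operator of the shifted data and $\alpha$ is a periodic matrix function.
\end{proposition}
\begin{proof}
The function $\tilde\psi$ is the first half of a framing of the shifted data. Complete that framing, and let $\tilde\D$ be the resulting operator. For any $\D'\in\DO$, formula \eqref{defD} gives
\[
\D'\tilde\psi=(\D'_-\D_+-\D'_+\D_-)\psi .
\]
The operator on the right is supported in one row. By Lemma~\ref{row}, it annihilates $\psi$ only if it is zero. So $\D'$ solves \eqref{main} if and only if $\D'\tilde\psi=0$. Now apply item 2 of Proposition~\ref{inj}.
\end{proof}

\section{Integrability of general refactorization maps}\label{s4}

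\subsection{The main theorem}

Put
\[
\kappa:=\lcm\Big(m_1,\frac{m_4}{\gcd(m_4,p)}\Big),\qquad
\delta:=\frac{\kappa p}{m_4}E_4-\frac{\kappa}{m_1}E_1 .
\]

\begin{theorem}\label{thm1}
For any $p,q,N\ge1$ and any finite index sublattice $\Lambda\subset\Z^2$, equation \eqref{main} defines a birational Poisson map $\Psi$ of $\M^\circ$ which preserves the functions $H_\lambda$. Moreover:
\begin{enumerate}
\item At every point of $\M^\circ$ the Poisson structure has rank $2g$, and the $g+b-1$ functions $H_\lambda$ are independent. These functions commute, and the $b-1$ of them with $\lambda$ on the boundary of $nN\Delta$ are Casimirs.
\item For every $P\in\B$, the corresponding level set in $\M^\circ$ is a disjoint union of $\mu$ components. Each is isomorphic to the complement of at most $2n$ translates of the theta divisor in $\mathrm{Jac}(C)$, and is Lagrangian in a symplectic leaf.
\item The map $\Psi$ acts by \eqref{shift}. Its power $\Psi^\kappa$ preserves each component and acts on it as the translation by $\delta$.
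\item If the values of the $H_\lambda$ are algebraically independent over $\Q$, then the multiples of $\delta$ are Zariski dense in $\mathrm{Jac}(C)$. Every rational first integral of $\Psi$ is algebraic over the field generated by the $H_\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{real}
The bracket, the map and the integrals are defined over $\mathbb R$, and real operators are Zariski dense, so Liouville integrability also holds over $\mathbb R$. The spectral data of a real operator are invariant under conjugation, by uniqueness. Thus the real points of the component containing it form an open subset of a finite union of $g$-dimensional real tori, on which $\Psi^\kappa$ is a translation. In this sense real orbits are quasi-periodic.
\end{remark}

The proof needs four lemmas. The first adapts the argument of \cite[Theorem 4.1]{Iz} to our setting.

\begin{lemma}\label{pois}
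The map $\Psi$ is Poisson.
\end{lemma}
\begin{proof}
Let $L:=\D_+^{-1}\D_-$ and $L':=\D_-\D_+^{-1}$, expanded in non-negative powers of $T^{(1,0)}$. Equation \eqref{main} says that $\tilde L=L'$. Let $\Phi$ be a rational function of finitely many coefficients of such a series, with gradient $Y$. Then
\[
\nabla_+\Phi(L)=-LY\D_+^{-1},\quad\nabla_-\Phi(L)=Y\D_+^{-1},\qquad
\nabla_+\Phi(L')=-\D_+^{-1}YL',\quad\nabla_-\Phi(L')=\D_+^{-1}Y .
\]
On substituting into \eqref{br}, two of the four terms cancel, and we get
\[
2\{\Phi_1(L),\Phi_2(L)\}=\langle r(LY_1),LY_2\rangle-\langle r(Y_1L),Y_2L\rangle
\]
and the same formula with $L'$ in place of $L$. So it suffices to show that every invariant rational function has the form $\Phi(L)$. For this it is enough that $L$ determine a generic $\D$ up to left multiplication by a periodic function. If $\D'$ has the same $L$, then $\D'=X\D$, where the symbol of $X=\D'_+\D_+^{-1}$ is a rational function of $x$. Hence $\D'\psi=0$, and $\D'=\alpha\D$ by Proposition~\ref{inj}.
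\end{proof}

We now compute the Hamiltonian field of $f=\sum\xi_\lambda P_\lambda$, where the $\xi_\lambda$ are constants. By the Cayley--Hamilton theorem, the adjugate of $\D(x,y)$ is the symbol of a periodic operator $\mathcal Q$, which is supported in $(nN-1)\Delta$. Put
\[
Z:=\sum\xi_\lambda T^{-\lambda}\mathcal Q,\qquad R:=Z\D=\D Z,\qquad U:=Z_0\D_+,\qquad U':=\D_+Z_0 .
\]
The symbol of $R$ is the scalar $\sum\xi_\lambda\chi^{-\lambda}\det\D(x,y)$, so $R$ is a combination of the central operators $T^\lambda$. Taking rows, we get
\begin{equation}\label{rows}
Z_j\D_++Z_{j-1}\D_-=R_j=\D_+Z_j+\D_-Z_{j-1}.
\end{equation}
Since $\mathrm df=\langle Z,\mathrm d\D\rangle$, we may take $\nabla_+f=Z_0$ and $\nabla_-f=Z_{-1}$. Then \eqref{ham} and \eqref{rows} with $j=0$ give
\begin{equation}\label{lax}
2\dot\D=\D\,r(U)-r(U')\,\D,\qquad\text{and also}\qquad \D U=U'\D .
\end{equation}

\begin{lemma}\label{comm}
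The functions $H_\lambda$ commute, and those with $\lambda$ on the boundary are Casimirs on $\M^\circ$. The field of $P_0$ vanishes.
\end{lemma}
\begin{proof}
We have $\tr U(x,y)=\tr U'(x,y)$. The same holds after applying $r$, which multiplies each power of $x$ by a constant. So \eqref{lax} preserves $\det\D(x,y)$, and all the $P_\lambda$ commute.

Now let $f=P_\lambda$. If $\lambda$ is on the bottom side, then $Z_{-1}=0$, so $U=U'=R_0$ is central. If it is on the top side, then $Z_0=0$. In both cases the field vanishes. If $\lambda$ is on side $i=3$ or $4$, then $\nu_i\ge0$ on the supports of $U$ and $U'$. That is, they contain only terms with $s_1\ge0$ (for $i=3$) or only terms with $s_1\le0$ (for $i=4$). So, with a common sign, $r(U)$ and $r(U')$ differ from $\pm U$ and $\pm U'$ only by free terms. As $\D U=U'\D$, the field is tangent to the $G$-orbit.
\end{proof}

\begin{lemma}\label{indep}
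The Hamiltonian fields of the $g$ functions $H_\lambda$ with interior $\lambda$ are linearly independent at every point of $\M^\circ$.
\end{lemma}
\begin{proof}
Normalize $\D$ so that $P_0=1$. By Lemma~\ref{comm}, the fields of $H_\lambda$ and $P_\lambda$ agree at $\D$. Let $f=\sum\xi_\lambda P_\lambda$, with the sum over interior $\lambda$, and suppose that its field is tangent to the orbit: $2\dot\D=\D\beta-\alpha\D$ for periodic matrix functions $\alpha,\beta$. We must show that all $\xi_\lambda$ vanish.

Apply \eqref{lax} to $\psi$. We get $\D(r(U)-\beta)\psi=0$, so $(r(U)-\beta)\psi=\eta\psi$ for some $\eta\in\C(C)$. Next, $\D_-\psi=-\D_+\psi$ and \eqref{rows} give $(Z_j-Z_{j-1})\D_+\psi=R_j\psi$. Summing over $j\le0$, we find
\[
U\psi=\phi\psi,\qquad \phi:=\sum_\lambda\xi_\lambda\chi^{-\lambda}P_{\le\lambda_2},
\]
where $P_{\le j}$ is the part of $P$ of degree at most $j$ in $y$.

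Let $\hat C$ be the smooth compactification of $\{P=0\}\subset(\C^*)^2$. The function $\eta\pm\phi$ is an eigenvalue of the symbol of $r(U)\pm U-\beta$, which is a matrix polynomial in $x^{\pm1}$. So on $\hat C$ the function $\eta+\phi$ is regular where $x\ne\infty$, and $\eta-\phi$ is regular where $x\neq0$. For any holomorphic differential $\omega$ on $\hat C$, the residue theorem gives
\begin{equation}\label{res}
2\sum_{x=0}\res\phi\,\omega=\sum_{x=0}\res(\eta+\phi)\omega-\sum_{x=0}\res(\eta-\phi)\omega=0 .
\end{equation}
For an interior point $\rho$, the differential $\omega=\dfrac{\chi^\rho}{y\,\partial_yP}\dfrac{\mathrm dx}x$ is holomorphic \cite{Kh}. To evaluate \eqref{res} for it, fix a generic $x$ and first sum over the $nN$ roots $y$ of $P$. For $0<j,j'<nN$,
\[
\sum_{y\,:\,P(x,y)=0}\frac{y^{j'-j-1}P_{\le j}}{\partial_yP}
=-(\res_{y=0}+\res_{y=\infty})\,y^{j'-j-1}\frac{P_{\le j}}{P}\,\mathrm dy
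=\begin{cases}-1,&j=j',\\0,&j\ne j',\end{cases}
\]
because $P_{\le j}/P$ is $1+O(y^{j+1})$ at zero and $O(y^{j-nN})$ at infinity. Hence
\[
\sum_{x=0}\res\phi\,\omega=-\res_{x=0}\sum_{\lambda\,:\,\lambda_2=\rho_2}\xi_\lambda x^{\rho_1-\lambda_1}\frac{\mathrm dx}{x}=-\xi_\rho ,
\]
and $\xi_\rho=0$ by \eqref{res}.
\end{proof}

The last lemma is a Lefschetz pencil argument. A general result on the non-triviality of classes at infinity, close to its second half, was proved by George and Inchiostro \cite{GI}.

\begin{lemma}\label{dense}
The multiples of $\delta$ are Zariski dense in the Jacobian of the generic curve over $\C(\B)$.
\end{lemma}
\begin{proof}
We may assume $g>0$. The class $\delta$ is defined over $\C(\B)$, and so is the identity component of the closure of its multiples. The homology of that component is a monodromy-invariant subspace of $H_1(C,\Q)$. So it suffices to prove that the monodromy is irreducible and that $\delta$ has infinite order.

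Fix an interior point $\rho$ and a generic $P$, and consider the pencil $P+\varepsilon\chi^\rho$, $\varepsilon\in\C$. All its members are transversal to the boundary. Polynomials whose curve is singular in $\TT$ form a dense subset of the projective dual of the toric surface, which is irreducible. If the dual is a hypersurface, its generic point gives a curve with a single node \cite[Chapter 1]{GKZ}. Our pencil meets it only at such points, and transversally. So the monodromy of the pencil is generated by Picard--Lefschetz transvections, and the vanishing cycles are conjugate, up to sign, under $\pi_1(\B)$. The total space of the pencil is a rational surface. By the global invariant cycle theorem \cite[Chapter 4]{Voi}, there are no non-zero invariant classes, so the vanishing cycles span $H_1(C,\Q)$. A non-zero $\pi_1(\B)$-invariant subspace therefore pairs non-trivially with some vanishing cycle. It then contains that cycle, hence all of them, and is the whole space.

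It also follows that all vanishing cycles are non-zero in homology, so every member of the pencil is irreducible. Suppose that $j\delta$ is principal on the generic member. Then it is the divisor of a rational function on $\TT$ whose zeros and poles in $\TT$ are members of the pencil. After division by a rational function of $\varepsilon=-P/\chi^\rho$, this function has no zeros or poles in $\TT$, so it is a constant multiple of some $\chi^\lambda$. Since $\delta$ does not involve $E_2$ or $E_3$, formula \eqref{divchi} gives $\nu_2(\lambda)=\nu_3(\lambda)=0$. So $\lambda=0$, and $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Propositions~\ref{open} and \ref{dyn}, the map $\Psi$ is the $\tau$-shift. So it is birational and preserves $P$. It is Poisson by Lemma~\ref{pois}. The number $\kappa$ is chosen so that $m_i$ divides $\kappa\tau_i$ for all $i$. Hence $\Psi^\kappa$ preserves markings and adds $-F(\kappa\tau)=\delta$ to $\Gamma$. This proves item 3.

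The functions $H_\lambda$ are the components of the submersion $\M^\circ\simeq\mathcal S\to\B$. So they are independent, and their level sets have the form stated in item 2. As $\dim\M^\circ=2g+b-1$ and there are $b-1$ independent Casimirs, the rank is at most $2g$. By Lemmas~\ref{comm} and \ref{indep}, each symplectic leaf has a $g$-dimensional isotropic distribution tangent to the level sets. So the rank is exactly $2g$, and the $g$-dimensional level sets are Lagrangian. This proves items 1 and 2.

The family of curves and the class $\delta$ are defined over $\Q$, and Zariski density is unaffected by field extensions. So Lemma~\ref{dense} gives the first claim of item 4. A rational first integral is then constant on each component of a very general level set, which gives the second claim.
\end{proof}

\subsection{Ordinary difference operators}

\begin{proof}[Proof of Theorem \ref{thm0}]
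We use Example~\ref{ex}. The first integrals of \cite[Section 4.1]{Iz} are the suitably normalized coefficients of $\det(\D_+(z)+w\D_-(z))$, where the operators act on sequences with monodromy $z$. For $z=t^n$ this determinant equals $\det\D(t^k,wt^c)$, so its coefficients are the $P_\lambda$.

The residual action $a_s\mapsto t^{\pi(s)}a_s$ preserves the bracket, commutes with $\Psi$, and multiplies $H_\lambda$ by $t^{\pi(\lambda)}$. If $t^{\pi(\lambda)}=1$ on $\Lambda$, then $t$ acts as an element of $G$. So we obtain an action on $\M^\circ$ of a one-dimensional subtorus $\TT_0\subset\TT$, which translates the spectral curve. The lattice points of $nN\Delta$ generate $\Lambda$, so $\TT_0$ acts freely on the open part of $\B$ where all $H_\lambda\ne0$. Over this part, passing to the quotient does not change the level sets or the dynamics on them, and it lowers the dimension of the base by one.

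The action on the boundary coefficients is locally free, which leaves $b-2$ independent Casimirs. For each interior $\lambda$, a power of $H_\lambda$ times a monomial in the Casimirs is $\TT_0$-invariant. The Hamiltonian fields of these $g$ functions are non-zero multiples of those in Lemma~\ref{indep}, so they still span the tangent spaces of the level sets. All the claims now follow as in Theorem~\ref{thm1}.
\end{proof}

\begin{remark}\label{split}
If $e=\gcd(n,k,c)>1$, then $\D_\pm$ act separately on the $e$ residue classes modulo $e$. Before the quotient by $\TT_0$, the phase space, the bracket and the map are products of $e$ copies of those for $(n/e,k/e,c/e)$. Theorem~\ref{thm1}, applied to each factor, gives Liouville and algebraic integrability. The tori are then products of $e$ Jacobians.
\end{remark}

\subsection{Twisted and closed polygons}

Assume now that $J_\pm$ are disjoint and $\gcd(k,c)=1$. Put $J:=J_+\cup J_-$, $K:=\max J-\min J$, and $h:=N(d+1)$. A \emph{twisted $n$-gon} is a sequence of $N$-dimensional subspaces $v_i\subset\C^h$ with $v_{i+n}=v_iM$ for some $M\in\mathrm{GL}_h$. It is \emph{closed} if $M$ is scalar. On projective classes of generic polygons, consider the map
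\begin{equation}\label{geom}
\tilde v_i=\langle v_{i+j}\mid j\in J_+\rangle\cap\langle v_{i+j}\mid j\in J_-\rangle .
\end{equation}
For $N=1$ these are the long-diagonal maps in $\mathbb P^d$ of \cite{IK}, which include the short-diagonal and inverse dented maps. For $N>1$ they include the Grassmann pentagram map of \cite{FMB,Ov,HI}. We take $\Lambda=\pi^{-1}(n\Z)$ as in Example~\ref{ex}, now with arbitrary $N$. Thus $b$ and $g$ are given by \eqref{mi} and \eqref{pick}.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item For every $n$, the space of projective classes of twisted $n$-gons is birational to the pull-back of the fibration $\M^\circ/\TT_0\to\B/\TT_0$ by a covering of the base of degree $\binom{NK}{h}$. This identifies \eqref{geom} with $\Psi$. So \eqref{geom} is Liouville and algebraically integrable, with tori of dimension $g$.
\item For $n\ge(h+2)K^2$, the space of projective classes of closed $n$-gons is birational to a fibration over a base of dimension $g+b-1-\binom{h+1}2$. Each fiber consists of $\mu$ copies of a Jacobian of dimension $g-\binom h2$. The map \eqref{geom} acts by \eqref{shift}, and its $\kappa$th power is the translation by $\delta$.
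\end{enumerate}
\end{theorem}

For $N=1$, the covering in item 1 is the one described in \cite{IK}. Item 2 extends the results of \cite{Sol} and \cite{KS1} on closed polygons in dimensions two and three.

We use the coordinates $w=\chi^{(-c,k)}$ and $z=\chi^{\lambda^*}$ on $\TT$, where $\lambda^*\in\Lambda$ satisfies $\pi(\lambda^*)=n$. Then $\TT_0=\{w=1\}$. Up to a power of $z$, we have $P=\sum_{j=0}^{NK}P^{(j)}(w)z^j$. The extreme coefficients $P^{(0)}$ and $P^{(NK)}$ are monomials, because $\pi$ is injective on $\Delta\cap\Z^2$. Also $NK\ge h\ge3$.

\begin{lemma}\label{sing}
Let $n\ge(h+2)K^2$. Let $\mathcal V$ be the space of polynomials supported in $\Lambda\cap nN\Delta$ that vanish to order at least $h$ at $(z,w)=(1,1)$. A generic element of $\mathcal V$, suitably normalized, is admissible, and the only singularity of its curve is an ordinary $h$-fold point at $(1,1)$.
\end{lemma}
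\begin{proof}
Let $e,e'$ be the primitive edge vectors at a vertex of $N\Delta$ where $\pi$ is extremal. Then $1\le|\pi(e)|,|\pi(e')|\le K$. The chord at $\pi$-distance one from that vertex is, up to sign, the vector $e/\pi(e)-e'/\pi(e')$, so it has lattice length at least $K^{-2}$. By convexity, for $0<j<NK$ the coefficient $P^{(j)}$ may involve at least $h+2$ consecutive powers of $w$. Hence for each such $j$ the space $\mathcal V$ contains the polynomials
\begin{equation}\label{elem}
(w-1)^hw^lz^j
\end{equation}
for at least two consecutive values of $l$. Those with $j=1,2$ have no common zeros on $\{w\ne1\}\subset\TT$ and define an embedding of this set. By Bertini's theorem, a generic curve of $\mathcal V$ is smooth and irreducible there.

The remaining conditions are open in $\mathcal V$, so one example for each suffices. Take
\[
w^{l_0}\prod_{a=1}^{NK}(z-\zeta_aw^{l_a}),
\]
where $l_1,\dots,l_{NK}$ are distinct integers, $\zeta_1=\dots=\zeta_h=1$, and the other $\zeta_a$ are distinct and different from $0,1$. Choose $l_0$ and $\sum_{a\geq 1}l_a$ so that the extreme coefficients are the allowed monomials. Reduce the other coefficients modulo $(w-1)^{h+1}$ into the allowed ranges of exponents. The result lies in $\mathcal V$, has an ordinary $h$-fold point at $(1,1)$, and meets the line $w=1$ transversally elsewhere.

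Finally, each boundary coefficient other than the two extreme ones can be changed, without changing the other boundary coefficients, by adding a multiple of a polynomial \eqref{elem} with extreme $l$. So we can make the restriction to every side a binomial with non-zero vertex coefficients. Its roots are simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take regular spectral data with admissible $P$, and distinct points $Q_1,\dots,Q_h\in C$ lying over $\{w=1\}\subset\TT$. Choose $\Gamma$ disjoint from them, and let $\ev f:=(f(Q_1),\dots,f(Q_h))$. The space $W_u^++W_u^-$ has dimension $h$ by \eqref{key}, and lies in $W(\nu(u)-\e_2-p\e_4)$. Subtracting $\sum Q_a$ from the divisor of the latter space gives a divisor of degree $\gamma-1$. So for generic $\Gamma$ the map $\ev\colon W_u^++W_u^-\to\C^h$ is an isomorphism for all $u$.

Since $w(Q_a)=1$, the $N\times h$ matrix $\ev\psi_u$ depends only on $i=\pi(u)$. Call it $V_i$. Then $V_{i+n}=V_iM$ with $M=\mathrm{diag}(z(Q_a))$, so the row spaces $v_i=\ev W_u$ form a twisted $n$-gon. By \eqref{key}, its image under \eqref{geom} is $\tilde v_i=\ev\tilde W_u$. Thus \eqref{geom} is the $\tau$-shift, with the points $Q_a$ fixed.

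The pair (polygon, $M$), up to linear equivalence, determines the spectral data. Indeed, it determines the $V_i$ up to left multiplication by a periodic function. The linear relations among the rows of $V_{i+j}$, $j\in J$, are the same as those among the entries of $\psi_{u+s}$, $s\in\Delta$. By Proposition~\ref{inj}, they determine the $G$-orbit of $\D$, and hence the data.

1. For generic $P\in\B$ the line $w=1$ meets the curve in $NK$ distinct points, and we choose $h$ of them. The choice is recorded by the eigenvalues of $M$. We obtain an injective rational map from a covering of $\mathcal S$ of degree $\binom{NK}h$ to the space of classes of pairs (polygon, $M$). That space is irreducible. Its dimension is $nN^2d+h^2-(h^2-1)=\dim\mathcal S$, since a diagonal matrix preserving a generic $N$-plane is scalar. So the map is birational. Rescaling $M$ corresponds to the action of $\TT_0$, and we pass to the quotient as in the proof of Theorem~\ref{thm0}. The Poisson structure is pulled back over the open set where the covering is unramified.

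2. Take $P$ as in Lemma~\ref{sing}, so that $\gamma=g-\binom h2$. Let the $Q_a$ be the points over the singularity. Then $M=\mathrm{Id}$, and the polygon is closed. Reordering the $Q_a$ does not change its projective class. We obtain an injective rational map to the space of classes of closed $n$-gons from a variety of dimension
\[
\dim\mathbb P\mathcal V+\gamma\ \ge\ g+b-1-\binom{h+1}2+g-\binom h2\ =\ nN^2d-(h^2-1).
\]
A generic collection of $n\ge d+3$ subspaces has trivial stabilizer in $\mathrm{PGL}_h$. So the space of classes of closed $n$-gons is irreducible of dimension exactly $nN^2d-(h^2-1)$. Hence the inequality is an equality, and the map is birational.
\end{proof}

\section{Open problems}\label{s5}

\textbf{1. Closed polygons with few vertices.} The bound on $n$ in Theorem~\ref{thm2} is used only in Lemma~\ref{sing} and, through $n\ge d+3$, in the count of parameters. It is not sharp. What is the exact range?

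\medskip\noindent
\textbf{2. Poisson structures on closed polygons.} For closed polygons we proved algebraic integrability only. Is there a natural invariant Poisson structure for which the Jacobians of Theorem~\ref{thm2} are Lagrangian?

\medskip\noindent
\textbf{3. Degenerate curves.} Theorem~\ref{thm1} describes the open set $\M^\circ$. Describe the dynamics over singular spectral curves, and decide which real level sets are compact.

\end{document}
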